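\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\def\Z{{\mathbf Z}}
\def\OO{{\mathcal O}}
\def\TT{{\mathcal T}}
\def\MM{{\mathcal M}}
\def\Fb{{\overline F}}
\def\cc{{\mathfrak c}}
\def\dd{{\mathfrak d}}
\def\pp{{\mathfrak p}}
\def\mx{{\mathfrak m}}
\def\ww{{\mathsf w}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
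\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Balanced modules and the integral orbits of Freudenthal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We parametrize the nondegenerate orbits of groups of type $E_7$ and $D_6$, split or not, on their lattices of rank $56$ and $32$ over a Dedekind domain of characteristic not $2$. The orbits correspond to quadratic rings together with balanced hermitian lattices of rank $27$ and $15$ that carry a cubic form. This extends Pollack's twisted version of Bhargava's quadratic parametrizations beyond associative algebras. In the associative case, we prove Pollack's theorem over every commutative ring and allow discriminant zero.\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} A representation with a single basic invariant has very simple orbits over an algebraically closed field, but its integral orbits can encode a great deal of arithmetic. The oldest example is the correspondence between binary quadratic forms and ideal classes. Bhargava \cite{bhargava} found five further representations whose integral orbits are described by modules over quadratic rings. All five come from Freudenthal's construction, which attaches to a cubic norm structure $J$ over a ring $R$ the module $W_J=R\oplus J\oplus J\oplus R$, with an alternating form and a quartic form $q$.

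Pollack \cite[Theorems 1.1.1 and 3.1.7]{pollack} treated these five cases and their twists at once. When $J=A$ is an associative algebra, he showed that the $\SL_2(A)$-orbits of $v\in W_A$ with $q(v)\neq 0$ correspond to quadratic rings $S$ together with balanced fractional $S\otimes A$-ideals. His base $R$ is a domain of characteristic $0$ in which $x^2+x\in 2R$ for all $x$, and $A$ is an order in a semisimple algebra. For the ring of integers of a number field, the condition on $R$ says that $2$ splits completely. We improve this theorem in two directions.

\subsection{Exceptional orbit parametrizations} The largest Freudenthal spaces attached to simple $J$ come from $3\times3$ hermitian matrices over quaternions and octonions. They are the half-spin representation of $D_6$ and the $56$-dimensional representation of $E_7$. Here $J$ is not associative, and Pollack's ideals are not available. For the split groups over $\Z$, Krutelevich \cite{krutelevich} proved that the \emph{projective} vectors with a given value of $q$ form one orbit. He asked \cite[\S1.2]{krutelevich} for a description of the orbits in the manner of Bhargava. Our first result gives one. It covers non-projective vectors and nonsplit groups as well.

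We state it here for $E_7$ over $\Z$. There are two lattices to consider, $W_1$ and $W_2$, built from the split integral octonions and from Coxeter's order in the definite octonions.

\begin{theorem}\label{introThm1} There is an explicit bijection between the orbits of $\Aut(W_i)$ on $\{v\in W_i:q(v)\neq0\}$, for $i=1,2$ taken together, and isomorphism classes of data $(S,M,h,N)$ where
\begin{itemize}
\item $S$ is an oriented quadratic ring of discriminant $D\neq0$;
\item $M$ is an $S$-lattice of rank $27$, with a hermitian form $h$ and a cubic form $N$ that are geometrically the trace form and the norm of an Albert algebra;
\item $(M,h,N)$ is \textbf{balanced}.
\end{itemize}
One has $q(v)=D$, and the stabilizer of $v$ is the automorphism group of $(M,h,N)$.\end{theorem}

As in \cite{bhargava,pollack}, to be balanced is to satisfy integrality conditions and an equality of norms. The forms $h$ and $N$ must have coefficients in $S$, a quartic form made from them must be a discriminant $p^2-4r$, and
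\[M^\vee/M\simeq(\Z/\delta)^2\qquad\text{with}\qquad \delta\cdot[S:\cc]=|D|,\]
where $\cc$ is the span of the coefficients of $N$. These conditions refer only to $(S,M,h,N)$. Theorem \ref{mainThm} is the precise statement, for both $D_6$ and $E_7$, over any Dedekind domain of characteristic not $2$. The residue characteristics are arbitrary.

Over a field, the passage from a vector to a hermitian space with a cubic form is essentially due to Springer \cite{springer} and De Medts \cite{demedts}, and Smet \cite{smet} has developed such hermitian cubic norm structures over rings. The difficulty in Theorem \ref{introThm1} lies at the primes dividing $D$. There $S$ need not be maximal, $M$ need not be projective over $S$, and $W_i$ need not split as an orthogonal sum with $M$ as a summand.

\subsection{Twisted orbit parametrizations over any ring} Our second result removes the hypotheses on $R$ and the semisimplicity of $A$ from Pollack's theorem, and weakens the condition $q(v)\ne0$.

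\begin{theorem}\label{introThm2} Let $R$ be any commutative ring and $A$ any associative cubic norm structure over $R$. There is an explicit bijection between the $\SL_2(A)$-orbits of \textbf{regular} elements of $W_A$ and isomorphism classes of nondegenerate balanced triples $(S,I,X)$, where $S$ is an oriented quadratic ring, $I$ is an oriented $A\otimes S$-module, and $X$ is a cubic map on $I$.\end{theorem}

An element $v$ is regular whenever $q(v)$ is not a zero divisor. Under Pollack's hypotheses our triples are his balanced fractional ideals, with discriminant zero now permitted, and the regular elements are those of rank $3$ or $4$. Thus every orbit that comes from a fractional ideal is covered. Some split cases were known over general bases. Wood \cite{wood} treats $2\times n\times n$ boxes over any base. O'Dorney \cite{odorney} treats Bhargava's cubes over Dedekind domains, including discriminant zero. Hodges and Swaminathan \cite{hodges} treat binary cubic forms over Dedekind domains. For twisted cubes over fields see Gan--Savin \cite{ganSavin}.

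\subsection{Other results} The lattice $M$ can be defined for any $J$ whose trace form is generically nondegenerate. Theorem \ref{invThm} shows that it determines both the orbit and the stabilizer as soon as the norm of $J$ has no linear factor modulo any prime. This applies to $H_3(C)$ for every order $C$ in a composition algebra. We characterize the lattices that occur only when $J$ is simple and unimodular of rank $15$ or $27$. For non-associative $J$ we do not treat discriminant zero.

Section \ref{sec:statement} contains the precise statements, and section \ref{sec:prelim} the algebraic background. Section \ref{sec:assoc} proves Theorem \ref{introThm2}. Section \ref{sec:exc}, which is independent of section \ref{sec:assoc}, proves Theorem \ref{introThm1}.

\subsection{A note on the proofs} Both parametrizations start from Pollack's lift of $v$ to a rank one element $X=(\omega v+v^\flat)/2$ of $W_J\otimes S$ \cite[Theorem 5.1.1]{pollack}. In the associative case we write the lift without denominators and prove its properties for the generic $v$. In the exceptional case $M$ is the orthogonal complement of $X$ in $W_J$, and a degeneration argument shows that $M$ generates $W_J$. The main work is the converse, that a balanced lattice generates a Freudenthal lattice. We show that an obstruction would produce a cubic form over a residue field whose partial derivatives span a space of dimension at most $7$. The condition on $M^\vee/M$ forces this dimension to be at least $8$.

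\subsection{Notation} Polynomial maps, and identities between them, are understood over all scalar extensions. We write $\partial_y$ for the derivative in the direction $y$. For $p$ quadratic and $f$ cubic, $p(x,y)=\partial_x\partial_yp$ and $f(x,y,z)=\partial_x\partial_y\partial_zf$. We use McCoy's theorem: a polynomial that is a zero divisor is killed by a nonzero constant. In particular, a polynomial that takes a unit value is not a zero divisor.

An \emph{oriented quadratic ring} over $R$ is an algebra $S=R\oplus R\tau$ together with the linear map $\pi:S\to R$ given by $\pi(1)=0$, $\pi(\tau)=1$. Thus $\tau$ is defined up to translation by $R$. We write $\bar s$ for the conjugate of $s$ and $\Nm s=s\bar s$. The element $\omega=\tau-\bar\tau$ is canonical, and $D=\omega^2$ is the discriminant.

\section{Statement of orbit parametrizations}\label{sec:statement}

\subsection{Algebraic preliminaries} A \emph{cubic norm structure} over a commutative ring $R$ is a finitely generated projective module $J$ with an element $1$, a quadratic map $\#:J\to J$, a cubic form $n$ and a symmetric pairing $(\,,\,)$, such that
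\[n(1)=1,\quad 1^\#=1,\quad 1\times x=\tr(x)-x,\quad (x^\#)^\#=n(x)x,\quad \partial_yn(x)=(x^\#,y).\]
Here $x\times y=(x+y)^\#-x^\#-y^\#$ and $\tr(x)=(1,x)$. The pairing is allowed to be degenerate. For $v=(a,b,c,d)$ and $v'=(a',b',c',d')$ in $W_J=R\oplus J\oplus J\oplus R$, set
\begin{align*}
\pr{v,v'}&=ad'-(b,c')+(c,b')-da',\\
p(v)&=ad-(b,c),\qquad r(v)=(b^\#,c^\#)-an(c)-dn(b),\qquad q=p^2-4r,\\
\theta(v)&=\big(-ap(v)-n(b),\ ac^\#-b^\#\times c-p(v)b,\ b\times c^\#-db^\#,\ n(c)\big),
\end{align*}
and $v^\flat=2\theta(v)+p(v)v$. The maps $\pr{\,,\,}$, $q$ and $\flat$ are those of \cite[\S4.3]{pollack}. An \emph{isometry} is a linear isomorphism that respects $\pr{\,,\,}$ and $q$, and $\Aut$ denotes the group of isometries.

\subsection{The associative case} An \emph{associative cubic norm structure} is a cubic norm structure $A$, free over $R$, that is also an associative algebra with identity $1$, such that
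\[xx^\#=x^\#x=n(x),\qquad (xy)^\#=y^\#x^\#,\qquad (x,y)=\tr(xy).\]
Let $e_1,e_2$ be the standard basis of the right $A$-module $A^2$. We regard $v=(a,b,c,d)\in W_A$ as the map $v(x;y)$ from $A^2\times A^2$ to $A$ that is $A$-linear in $y$ and, for $x=e_1x_1+e_2x_2$, satisfies
\begin{equation}\label{eq:vxy} v(x;e_1)=ax_1^\#+x_1\times(bx_2)+x_2^\#c,\qquad v(x;e_2)=x_1^\#b+(cx_1)\times x_2+dx_2^\#.\end{equation}
In subsection \ref{subsec:assocPrelim} we check that change of basis gives a right action of $\GL_2(A)$ on $W_A$. It scales $\pr{\,,\,}$ by a multiplicative polynomial $\det:M_2(A)\to R$ of degree $6$, whose kernel is $\SL_2(A)$.

\begin{definition} A \textbf{based triple} $(S,I,X)$ consists of an oriented quadratic ring $S$, a right module $I$ over $A_S=A\otimes S$ with an $A$-basis $e_1,e_2$, and an element $X\in W_A\otimes S$. We view $X$ as a map $I\times I\to A_S$, and require that
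\[X(x\alpha;y\alpha')=\alpha^\#X(x;y)\alpha'\qquad(\alpha,\alpha'\in A_S).\]
Let $\Delta(x)=\det(x\tau,x)$, where $(x\tau,x)$ is the matrix whose columns are the coordinates of $x\tau$ and $x$. The triple is \textbf{balanced} if $\Nm X(x;x)=\Delta(x)$. It is \textbf{nondegenerate} if the polynomial $\Delta$ is not a zero divisor. If the basis is given only up to $\SL_2(A)$, the triple is \textbf{oriented}.\end{definition}

For $v\in W_A$, let $\TT(v)$ be the data $S=R[\tau]/(\tau^2-p(v)\tau+r(v))$, $I=A^2$ with $\tau$ acting by
\[\Omega(v)=\begin{pmatrix}-bc&c^\#-db\\ ac-b^\#&p(v)+cb\end{pmatrix},\]
and $X=\tau v+\theta(v)$. We call $v$ \textbf{regular} if the polynomial $\Delta_v(x)=\det(\Omega(v)x,x)$ is not a zero divisor.

\begin{theorem}\label{assocThm} Let $R$ be any commutative ring. The map $v\mapsto\TT(v)$ is a bijection from the regular elements of $W_A$ to the isomorphism classes of nondegenerate balanced based triples. Its inverse is $(S,I,X)\mapsto\pi(X)$. If $\lambda\in R^\times$, $g\in\GL_2(A)$ and $\lambda^3=\det g$, then replacing $v$ by $\lambda^{-1}v\cdot g$ replaces $(e_1,e_2)$ by $(e_1,e_2)g$ and $\pi$ by $\lambda^{-1}\pi$. Every $v$ for which $q(v)$ is not a zero divisor is regular.\end{theorem}

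Taking $\lambda=1$ gives Theorem \ref{introThm2}. Remark \ref{rmk:compare} gives the translation into fractional ideals.

\subsection{The non-associative case}\label{subsec:statement2} Let $F$ be a field of characteristic not $2$, with algebraic closure $\Fb$. Let $J$ be a cubic norm structure over $\Fb$ with nondegenerate pairing.

\subsubsection{Hermitian cubic spaces} A \emph{Freudenthal space} of type $J$ is an $F$-space $W$ with forms $\pr{\,,\,}$ and $q$ that becomes isometric to $W_J$ over $\Fb$. Define a cubic map $\flat:W\to W$ and operators $\Phi_x$ on $W$ by
\begin{equation}\label{eq:flat}\pr{y,x^\flat}=\tfrac12\partial_yq(x),\qquad \Phi_xy=\partial_y(x^\flat)+\pr{x,y}x.\end{equation}
On $W_J$ this is the map $\flat$ defined above.

\begin{definition} Let $E$ be an oriented \'etale quadratic $F$-algebra. A \textbf{hermitian cubic space} of type $J$ is a free $E$-module $V$ with a hermitian form $h$ and a cubic form $N:V\to E$ over $E$, which becomes isomorphic over $\Fb$ to $J\otimes_FE$ with $h(x,y)=(x,\bar y)$ and $N=n$. Its adjoint $x\mapsto x^\natural$ is defined by $\partial_yN(x)=h(y,x^\natural)$.\end{definition}

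Suppose $v\in W$ and $D=q(v)\neq0$. Let $E=F[\omega]/(\omega^2-D)$, with $\pi(\omega)=2$. Let $V=\{v,v^\flat\}^\perp$, with $\omega$ acting as $\Phi_v$. For $w\in W$ and $x,y\in V$ put
\begin{equation}\label{eq:hN}\varphi(w)=\tfrac12\big(\pr{w,v^\flat}-\omega\pr{w,v}\big),\quad h(x,y)=\tfrac12\big(\pr{y,\Phi_vx}+\omega\pr{y,x}\big),\quad N(x)=\tfrac12\varphi(x^\flat).\end{equation}
Then $(V,h,N)$ is a hermitian cubic space, by Proposition \ref{prop:field}.

\subsubsection{Balanced lattices} Let $R$ be a Dedekind domain with fraction field $F$, and let $m$ be $15$ or $27$. A \emph{Freudenthal algebra of rank $m$} over a ring is a cubic norm structure whose geometric fibres are $H_3(C)$, with $C$ the split quaternion or octonion algebra respectively. By a \emph{place} of $R$ we mean a valuation ring $\OO$ of $\Fb$ that contains $R$. It lies over a prime $\pp$ of $R$, possibly zero, and is faithfully flat over $R_\pp$. It is henselian, and its residue field is algebraically closed.

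A \emph{Freudenthal lattice} of rank $2m+2$ is a full $R$-lattice $\Lambda$ in a Freudenthal space such that, for every place $\OO$, $\Lambda\otimes\OO$ is isometric to $W_J$ for a Freudenthal algebra $J$ of rank $m$ over $\OO$. The lattices $W_J$ with $J$ a Freudenthal algebra over $R$ are examples.

\begin{definition}\label{def:balanced} Let $S$ be an oriented quadratic ring over $R$ of discriminant $D\neq0$, and $E=S\otimes F$. Let $(V,h,N)$ be a hermitian cubic space over $E$ whose type is the Freudenthal algebra of rank $m$. Let $M\subseteq V$ be a finitely generated $S$-submodule that spans $V$. Write $M^\vee=\{x\in V:h(x,M)\subseteq S\}$. Let $\cc$ be the span of the coefficients of $N$ on $M$, that is, the least $R$-submodule of $E$ with $N\in\Sym^3_R(M^*)\otimes\cc$, where $M^*=\Hom_R(M,R)$. We call $(S,M,h,N)$ \textbf{balanced} of rank $m$ if:
\begin{enumerate}
\item[(B1)] $h(M,M)\subseteq S$ and $\cc\subseteq S$;
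\item[(B2)] there are a quadratic form $p$ and a quartic form $r$ on the $R$-module $M$, with coefficients in $R$, such that $p(x,y)\equiv\pi(h(x,y))\pmod 2$ and
\[h(x,x)^2-4h(x^\natural,x^\natural)=D\,\big(p(x)^2-4r(x)\big);\]
\item[(B3)] $M^\vee/M\simeq(R/\dd)^2$ as $R$-modules, for an ideal $\dd$ with $\dd\cdot[S:\cc]=DR$.
\end{enumerate}
Here $[S:\cc]$ is the index ideal.\end{definition}

\subsubsection{The explicit bijection} Let $\Lambda$ be a Freudenthal lattice and $v\in\Lambda$ with $q(v)\ne0$. We will see that $q(v)\equiv p(v)^2\pmod4$ for some $p(v)\in R$, unique modulo $2$. Put
\[S=R\big[\tfrac12(p(v)+\omega)\big],\qquad M=\Lambda\cap V,\qquad\MM(v)=(S,M,h,N).\]

\begin{theorem}\label{mainThm} Let $R$ be a Dedekind domain of characteristic not $2$, and $m\in\{15,27\}$. The map $(\Lambda,v)\mapsto\MM(v)$ is an equivalence between
\begin{itemize}
\item the groupoid of Freudenthal lattices $\Lambda$ of rank $2m+2$ with a vector $v$ such that $q(v)\neq0$;
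\item the groupoid of balanced data $(S,M,h,N)$ of rank $m$.
\end{itemize}
The discriminant of $S$ is $q(v)$.\end{theorem}

The inverse is constructed in subsections \ref{subsec:field} and \ref{subsec:hull}. Freudenthal algebras split over faithfully flat extensions, so Freudenthal lattices of rank $56$ are the twisted forms of the split one. By \cite[Corollary 18.2]{gpr}, the only such forms over $\Z$ are $W_1$ and $W_2$, and they are not isomorphic over the reals. Hence Theorem \ref{mainThm} implies Theorem \ref{introThm1}, and $(M,h,N)\otimes\mathbf R$ determines the index $i$.

The definition of $\MM(v)$ also makes sense in the following setting.

\begin{theorem}\label{invThm} Let $R$ be an integrally closed noetherian domain of characteristic not $2$. Let $J$ be a cubic norm structure over $R$ whose pairing is nondegenerate over $F$. Suppose that $n$ has no linear factor over the algebraic closure of the residue field of any height one prime. If $v,v'\in W_J$ and $q(v)q(v')\ne0$, then restriction is a bijection from $\{g\in\Aut(W_J):gv=v'\}$ to the set of isomorphisms $\MM(v)\to\MM(v')$.\end{theorem}

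\begin{remark}\label{rmk:H3} The hypothesis on $n$ holds for $H_3(C)$, with $C$ any order in a composition algebra. Indeed, on symmetric matrices with scalar entries the norm is $x(yz-a^2)-(yb^2+zc^2-2abc)$. This is irreducible over every field, since it is linear in $x$ with coprime coefficients.\end{remark}

\section{Preliminaries}\label{sec:prelim} Much of this section is standard in characteristic $0$; compare \cite[\S4]{pollack}. We include proofs because of the generality needed.

\subsection{The Freudenthal construction}\label{subsec:Freud} For $x\in J$ and $t\in R^\times$ define
\begin{gather*}T_x(a,b,c,d)=\big(a,\ b+ax,\ c+b\times x+ax^\#,\ d+(c,x)+(b,x^\#)+an(x)\big),\\
\ww(a,b,c,d)=(d,-c,b,-a),\qquad \delta_t(a,b,c,d)=(t^{-3}a,t^{-1}b,tc,t^3d).\end{gather*}

\begin{lemma}\label{lem:isom} These maps are isometries, and each changes $p$ by twice a quadratic form.\end{lemma}
\begin{proof} Only $T_x$ needs an argument. It preserves $\pr{\,,\,}$, as one sees by expanding in $x$ and using $(x,x^\#)=3n(x)$ and the symmetry of $(x\times y,z)$. Put $\kappa=(b^\#,x)+a(b,x^\#)+a^2n(x)$. Then $T_x$ subtracts $2\kappa$ from $p$, adds $a\kappa$ to $n(b)$, and fixes $a$ and $b^\#-ac$. Now use the identity $a^2q=(ap+2n(b))^2-4n(b^\#-ac)$.\end{proof}

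Over an infinite field, the vectors $T_x(1,0,0,0)=(1,x,x^\#,n(x))$ and their images under $\ww$ span $W_J$. In the next two lemmas, $F$ and $J$ are as at the start of subsection \ref{subsec:statement2}.

\begin{lemma}\label{lem:normal} Over $\Fb$, if $q(v)=(ad)^2\neq0$, then some isometry takes $v$ to $(a,0,0,d)$.\end{lemma}
\begin{proof} Because of $\ww$ and $\delta_t$, it suffices to make both middle coordinates vanish. By the spanning statement we can make the first coordinate nonzero, and then arrange $v=(1,0,c,d')$. Let $\tau,\bar\tau$ be the distinct roots of $T^2-d'T-n(c)$, with $\bar\tau\neq0$, and let $\omega=\tau-\bar\tau$. Then
\[X:=\tfrac12(v^\flat+\omega v)=(-\bar\tau,c^\#,\tau c,\tau^2)=-\bar\tau\,T_x(1,0,0,0),\qquad x=-c^\#/\bar\tau.\]
So after another isometry $X$ is a multiple of $(0,0,0,1)$. Since $\pr{v,X}=q(v)$, the first coordinate of $v$ is now nonzero. The maps $T_y$ fix $X$, so we may assume $v=(a_1,0,c_1,d_1)$. The first and third coordinates of $2X$ are $a_1(\omega-a_1d_1)$ and $(\omega+a_1d_1)c_1$. Both vanish, so $c_1=0$.\end{proof}

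\begin{lemma}\label{lem:ids} Let $W$ be a Freudenthal space and $x\in W$. In (2) and (3) assume $q(x)\ne0$.
\begin{enumerate}
\item $\Phi_x$ is skew for $\pr{\,,\,}$, $\Phi_xx=3x^\flat$, and $\Phi_x(y^\flat)=\Phi_y\Phi_xy-\pr{y,\Phi_xy}y$ for all $y$.
\item $\Phi_x$ preserves $\{x,x^\flat\}^\perp$, and its square there is $q(x)$. For $y,z$ in this subspace,
\[\flat(x,\Phi_xy,z)-\flat(x,y,\Phi_xz)=-2\pr{y,z}x^\flat,\]
where $\flat(\cdot,\cdot,\cdot)$ is the polarization of $\flat$.
\item Write $q(x)=p^2-4r$ with any scalars $p,r$. Put $\theta=\frac12(x^\flat-px)$, $\Omega=\frac12(\Phi_x+p)$ and $\nu=1+pt+rt^2$. Then
\[g_x(t)y=y+t\Omega y+\frac{t^2}{\nu}\Big(\pr{y,\theta}\big((1+pt)x+t\theta\big)-\pr{y,x}(\theta-rtx)\Big)\]
multiplies $\pr{\,,\,}$ by $\nu$ and $q$ by $\nu^2$.
\end{enumerate}\end{lemma}
\begin{proof} By Lemma \ref{lem:normal}, and by density for (1), we may take $x=(a,0,0,d)$. With $\omega=ad$ one finds $x^\flat=\omega(-a,0,0,d)$ and $\Phi_x=\omega\diag(-3,-1,1,3)$. So $\Phi_x$ is tangent to the group of the $\delta_t$. It is therefore skew, and $\Phi_x(y^\flat)=\partial_{\Phi_xy}(y^\flat)$. With (\ref{eq:flat}) this gives (1).

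For $y=(0,b,c,0)$ and $z=(0,b',c',0)$ one has
\[\flat(x,y,z)=(a\sigma,\ 2a\,c\times c',\ -2d\,b\times b',\ -d\sigma),\qquad\sigma=(b,c')+(b',c).\]
This gives (2).

For (3), let $\tau,\bar\tau=\frac12(p\pm\omega)$, $s=1+t\tau$ and $\bar s=1+t\bar\tau$, so that $\nu=s\bar s$. On the two middle summands $g_x(t)$ acts by $\bar s$ and $s$. The last summand is spanned by $X=\theta+\tau x$, and $\pr{X,\theta}=\tau\omega^2$, $\pr{X,x}=-\omega^2$. Hence $g_x(t)$ acts on it by $s+t\omega+t^2\omega^2/\bar s=s^2/\bar s$. The first summand is symmetric. Thus $g_x(t)=\diag(\bar s^2/s,\bar s,s,s^2/\bar s)$, which has the stated multipliers.\end{proof}

\subsection{Particulars for the associative case}\label{subsec:assocPrelim} Let $A$ be an associative cubic norm structure over any ring $R$. Linearizing $xx^\#=x^\#x=n(x)$ gives
\begin{equation}\label{eq:lin}x(x\times y)+yx^\#=(x\times y)x+x^\#y=(x^\#,y).\end{equation}
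The case $y=1$ is $x^\#=x^2-\tr(x)x+\tr(x^\#)$. If we replace $x$ by $x^\#$, multiply by $x$ and cancel $n(x)$, we get $xyx=(x,y)x-x^\#\times y$.

The expressions (\ref{eq:vxy}) are a mirror image of those in \cite[\S7.4]{pollack}. They can be characterized without a basis. For other constructions of the resulting action, see \cite[\S4.4]{pollack} and \cite{hoSatriano}.

\begin{lemma}\label{lem:WI} Formula (\ref{eq:vxy}) identifies $W_A$ with the module of maps $v:A^2\times A^2\to A$, quadratic in $x$ and $A$-linear in $y$, such that
\[v(x\alpha;y)=\alpha^\#v(x;y)\quad(\alpha\in A),\qquad v(x;x)\in R,\qquad\partial_y\big(v(x;x)\big)=\tr v(x;y).\]
The coordinates of $v$ are $v(e_1;e_1)$, $v(e_1;e_2)$, $v(e_2;e_1)$, $v(e_2;e_2)$.\end{lemma}
\begin{proof} For the map (\ref{eq:vxy}), the first property follows from $(xy)^\#=y^\#x^\#$. By (\ref{eq:lin}),
\begin{equation}\label{eq:vxx}v(x;x)=an(x_1)+(x_1^\#,bx_2)+(x_2^\#,cx_1)+dn(x_2),\end{equation}
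and the other two follow. Now let $v$ have the three properties and vanishing coordinates. Then $v(e_ix_i;y)=0$, so $v(x;y)$ is bilinear in $x_1,x_2$. The part of $v(x;x)$ that is linear in $x_2$ is therefore $v(x;e_1)x_1$. By the third property this part is also $\tr v(e_1x_1;e_2x_2)=0$. As $n(x_1)$ is not a zero divisor, $v(x;e_1)=0$. Likewise $v(x;e_2)=0$.\end{proof}

Hence $M_2(A)$ acts on $W_A$ by $(v\cdot g)(x;y)=v(gx;gy)$. For a row vector $\ell=(s,t)$, the map $(\ell x)^\#(\ell y)$ has coordinates $\ell^!=(n(s),s^\#t,t^\#s,n(t))$. If $g$ has rows $\ell_1,\ell_2$, define $\det g=\pr{\ell_1^!,\ell_2^!}$.

\begin{lemma}\label{lem:det} One has $\pr{v\cdot g,v'\cdot g}=\det(g)\pr{v,v'}$. In particular, $\det$ is multiplicative.\end{lemma}
\begin{proof} The matrices $\mm1x01$ and $\mm0{-1}10$ act as $T_x$ and $\ww$. The matrix $\diag(s,t)$ sends $v$ to $(n(s)a,s^\#bt,t^\#cs,n(t)d)$, and so scales $\pr{\,,\,}$ by $n(s)n(t)$. After inverting $n(g_{11})$, the generic matrix $g$ is a product of such matrices. So every $g$ scales $\pr{\,,\,}$. To find the factor, take $v=(1,0)^!$ and $v'=(0,1)^!$.\end{proof}

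\section{The lifting law for $W_A$}\label{sec:assoc} In this section $R$ is any commutative ring, and we prove Theorem \ref{assocThm}.

\subsection{The lifting law} We first show that a balanced triple with a sufficiently general basis is determined by $\pi(X)$.

\begin{lemma}\label{lem:unique} Let $(S,I,X)$ be a balanced based triple such that $\Delta(e_1)$ and $\Delta(e_2)$ are not zero divisors. Put $v=\pi(X)$. Then, after a translation of $\tau$, the triple is $\TT(v)$.\end{lemma}
\begin{proof} Let $\tau^2=t\tau-u$, and let $\Omega\in M_2(A)$ be the matrix of $\tau$. Since $n(1)=1$, the submodule $R\cdot1$ is a direct summand of $A$. So all of the assertions below may be checked after inverting $\Delta(e_1)\Delta(e_2)$.

Put $\mu=X(e_1;e_1)$ and $\nu=\Nm\mu$. Then $\nu=\Delta(e_1)=-n(\Omega_{21})$, so $\Omega_{21}$ is invertible. We have $e_2=e_1z$, where
\[z=z_0+z_1\tau,\qquad z_1=\Omega_{21}^{-1},\qquad z_0=-\Omega_{11}z_1.\]
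Thus $X=\mu(1,z,z^\#,n(z))$, $\nu n(z_1)=-1$ and $\nu z_1^\#=-\Omega_{21}$. The scalars $\mu_i=\pi(\mu\tau^i)$ satisfy $\mu_1^2-\mu_0\mu_2=\nu$ and $\mu_1\mu_2-\mu_0\mu_3=t\nu$. In terms of them,
\begin{gather*}a=\mu_0,\qquad b=\mu_0z_0+\mu_1z_1,\qquad c=\mu_0z_0^\#+\mu_1z_0\times z_1+\mu_2z_1^\#,\\
d=\mu_0n(z_0)+\mu_1(z_0^\#,z_1)+\mu_2(z_0,z_1^\#)+\mu_3n(z_1).\end{gather*}
Expanding and using (\ref{eq:lin}), we get
\begin{align*}b^\#-ac&=\nu z_1^\#=-\Omega_{21},\\
bc-ad&=\nu\big((z_0,z_1^\#)-z_0z_1^\#+tn(z_1)\big)=\tr(\Omega_{11})-\Omega_{11}-t.\end{align*}
The first equation, applied to the basis $(e_2,-e_1)$, gives $\Omega_{12}=c^\#-db$. The second shows that $\Omega_{11}+bc$ is a scalar. Translate $\tau$ so that $\Omega_{11}=-bc$. The second equation then reads $t=p(v)$.

Next use $\Omega^2-t\Omega+u=0$. Since $\Omega_{21}bc=cb\,\Omega_{21}$, its $(2,1)$ entry gives $\Omega_{22}=p(v)+cb$. Its $(1,1)$ entry gives
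\[u=(bc)^\#-(bc)^2+\tr(bc)bc-an(c)-dn(b)=r(v).\]
Finally, every $s\in S$ equals $\pi(s)\tau-\pi(s\bar\tau)$. Hence $X(x;y)=v(x;y)\tau+v(x;(\Omega-t)y)$. Taking $x,y\in\{e_1,e_2\}$ gives $X=\tau v+\theta(v)$.\end{proof}

Here is the lifting law. It replaces \cite[Theorem 5.1.4]{pollack}, and needs no hypothesis on $v$.

\begin{theorem}\label{thm:lift} For every $v\in W_A$, $\TT(v)$ is a balanced based triple, and $\pr{X,\bar X}=\omega^3$.\end{theorem}
\begin{proof} The assertions are polynomial identities in $v$. So we may take $v$ to be the generic element over $R[W_A]$. We may also invert all polynomials that have a unit value at $(1,0,1,0)$. Then $v=T_{z_0}(a,0,c_0,d_0)$ with $z_0=b/a$, and $a$ and $c_0$ are invertible. Set
\[\tau^2=ad_0\tau+an(c_0),\qquad \mu=-a\bar\tau,\qquad z_1=(ac_0)^{-1},\qquad z=z_0+z_1\tau.\]
Let $I=A_S$ with basis $(1,z)$, and $X(x;y)=\mu x^\#y$. This is a based triple by Lemma \ref{lem:WI}. The scalars $\pi(\mu\tau^i)$, $0\le i\le3$, are $a$, $0$, $a^2n(c_0)$ and $a^3d_0n(c_0)$. So $\pi(\mu(1,z_1\tau)^!)=(a,0,c_0,d_0)$, and applying $T_{z_0}$ gives $\pi(X)=v$.

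We check that the triple is balanced. First, $\Nm\mu=-a^3n(c_0)=-n(z_1)^{-1}=\Delta(1)$. For $x\in A_S$ write $(x\tau,x)=(\tau,1)m_x$ with $m_x\in M_2(A)$, so that $\Delta(x)=\Delta(1)\det m_x$. We need $\det m_x=\Nm n(x)$. This is a polynomial identity in $x$ and in the trace and norm of $\tau$. It therefore suffices to check it when $S$ is a product of two copies of the base ring. There $m_x$ is conjugate to the diagonal matrix of the two components of $x$, and the identity is clear.

Both $\Delta(1)$ and $\Delta(z)$ are units, because at $(1,0,1,0)$ we have $z=\tau$ and $\Nm\tau=-1$. By Lemma \ref{lem:unique} our triple is $\TT(v)$. Lastly, $\pr{X,\bar X}=\Nm(\mu)\,n(\bar z-z)=\omega^3$.\end{proof}

\subsection{Balanced modules and integral orbits}

\begin{proof}[Proof of Theorem \ref{assocThm}] By Theorem \ref{thm:lift}, a regular $v$ gives a nondegenerate balanced triple with $\pi(X)=v$. Conversely, let $\TT=(S,I,X)$ be nondegenerate and balanced, and put $v=\pi(X)$. We must show that $\TT\simeq\TT(v)$; this implies that $v$ is regular.

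Let $w,w'$ be independent generic elements of $A$. Pass to the basis $e_1'=e_1+e_2w$, $e_2'=e_2+e_1'w'$, call the change of basis $g$, and call the new based triple $\TT\cdot g$. We have $\det g=1$. Since $\TT$ is balanced, $\Delta(e_1x_1+e_2x_2)=n(x_1)^2\Delta(e_1+e_2x_2x_1^{-1})$. So a constant that kills $\Delta(e_1')$ kills $\Delta$, and $\Delta(e_1')$ is not a zero divisor. The same argument over $R[w]$ applies to $\Delta(e_2')$. Lemma \ref{lem:unique} now gives $\TT\cdot g\simeq\TT(v\cdot g)$ over $R[w,w']$.

This applies in particular to the triple of the generic element of $W_A$, which is nondegenerate because $\Delta(e_1)=n(b^\#-ac)$ takes the value $-1$. By specialization, $\TT(v)\cdot g\simeq\TT(v\cdot g)$ for every $v$. Hence $\TT\cdot g\simeq\TT(v)\cdot g$, and we set $w=w'=0$.

For the equivariance, note that the two changes multiply $\Delta$ by $\det(g)^{-1}$ and by $\lambda^3$. So the triple remains balanced, and $\pi(X)$ becomes $\lambda^{-1}v\cdot g$.

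For the last assertion, suppose first that $R$ is an algebraically closed field and $q(v)\neq0$. Then $S=R\times R$. Since $\pr{X,\bar X}=\omega^3$, neither component of $X$ lies in the radical of $\pr{\,,\,}$. By (\ref{eq:vxx}), both components of $X(x;x)$ are nonzero polynomials, so $\Delta_v\neq0$. For general $R$, it follows that a power of $q(v)$ lies in the ideal generated by the coefficients of $\Delta_v$. McCoy's theorem finishes the proof.\end{proof}

\begin{remark}\label{rmk:compare} Let $R$ be a domain with infinite fraction field $F$, and let $(S,I,X)$ be nondegenerate and balanced. Choose $x_0\in I\otimes F$ with $\Delta(x_0)\neq0$ and invertible first coordinate. As in Lemma \ref{lem:unique}, $x_0$ is a basis of $I\otimes F$ over $A_S\otimes F$. So $I$ becomes a fractional ideal, and $X=\beta^{-1}(e_1,e_2)^!$ with $\beta^{-1}=X(x_0;x_0)$. If $(e_1,e_2)=(\tau,1)g$, the balancing condition reads $\det g=\Nm\beta$. These are the data of \cite[\S3.1]{pollack}, and changing $x_0$ is the equivalence defined there. If also $2\neq0$ and the pairing on $A\otimes F$ is nondegenerate, the identity $4\Delta_v=v^\flat(x;x)^2-q(v)v(x;x)^2$ shows that a vector with $q(v)=0$ is regular exactly when $v^\flat\neq0$.

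Nondegeneracy cannot be omitted from the theorem. If $S$ acts on $A^2$ through any homomorphism $S\to R$, then $(S,A^2,0)$ is balanced. All of these triples give $v=0$.\end{remark}

\section{Hermitian lattices and the orbits on $W_J$}\label{sec:exc} In this section we prove Theorems \ref{mainThm} and \ref{invThm}. The field $F$ has characteristic not $2$.

\subsection{Orbits over a field}\label{subsec:field} Let $(V,h,N)$ be a hermitian cubic space over $E$, and $D=\omega^2$. On $E\oplus V$ define
\begin{align*}\pr{(s,x),(s',x')}&=D^{-1}\pi(\bar ss')+\pi(h(x',x)),\\
q(s,x)&=D^{-1}\Big(\big(D^{-1}s\bar s+h(x,x)\big)^2+4\pi(\bar sN(x))-4h(x^\natural,x^\natural)\Big).\end{align*}
The next proposition is a version of the constructions in \cite{springer,demedts}, normalized for integral use.

\begin{proposition}\label{prop:field} Construction (\ref{eq:hN}) is an equivalence from the groupoid of pairs $(W,v)$, with $W$ a Freudenthal space of type $J$ and $q(v)\ne0$, to that of hermitian cubic spaces $(E,V,h,N)$ of type $J$. The inverse is $(E\oplus V,(D,0))$. The isometry $W\to E\oplus V$ is given by $\varphi$ and the orthogonal projection.\end{proposition}
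\begin{proof} Both constructions are functorial and defined over $F$, so their properties can be checked over $\Fb$. There $E=\Fb\times\Fb$ and $\omega=(\omega_1,-\omega_1)$. By Lemma \ref{lem:normal} we may take $v=(\omega_1^{-1},0,0,\omega_1^2)$. Then $w=(a,b,c,d)$ has $s=\varphi(w)=(d,\omega_1^3a)$, and its projection to $V$ is $x=(0,b,c,0)$. The map $x\mapsto(c,-\omega_1b)$ is an $E$-linear isomorphism $V\to J\times J$. It carries $h$ and $N$ to the standard forms. So $V$ is a hermitian cubic space, and over $\Fb$ every one arises. Finally,
\begin{gather*}s\bar s=\omega_1^3ad,\qquad h(x,x)=-\omega_1(b,c),\qquad h(x^\natural,x^\natural)=D(b^\#,c^\#),\\
\pi(\bar sN(x))=D(an(c)+dn(b)),\qquad\pi(\bar ss')=D(ad'-da'),\qquad\pi(h(x',x))=\pr{x,x'}.\end{gather*}
Thus $w\mapsto(s,x)$ is an isometry, and it takes $v$ to $(D,0)$.\end{proof}

\subsection{The hull of a lattice}\label{subsec:hull} Let $R$ be a Dedekind domain or a valuation ring, with fraction field $F$. Let $M$ be a finitely generated submodule of a Freudenthal space $W$, not necessarily of full rank. We call $M$ \emph{integral} if $\pr{M,M}\subseteq R$ and $q|_M=p^2-4r$ for a quadratic form $p$ and a quartic form $r$ over $R$ such that
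\[B(x,y):=\tfrac12\big(p(x,y)+\pr{x,y}\big)\in R\qquad(x,y\in M).\]
The lattices $W_J$ are integral, and so is a balanced lattice $M\subseteq E\oplus V$. The form $p$ is unique modulo $2$. Indeed, if $p^2\equiv p'^2\pmod4$ in an integrally closed domain, then $u=\frac12(p-p')$ lies in that domain, because $u^2+p'u$ does.

For $x\in M$ put $\theta(x)=\frac12(x^\flat-p(x)x)$ and $\Omega_x=\frac12(\Phi_x+p(x))$. From (\ref{eq:flat}) we obtain, for $x,y\in M$,
\begin{align}\Omega_xy&=\partial_y\theta(x)+p(x)y+B(x,y)x,\label{eq:Omega}\\
\pr{y,\theta(x)}&=p(x)B(x,y)-\partial_yr(x).\label{eq:pair}\end{align}
Since $\Phi_x$ is skew, the adjoint of $\Omega_x$ is $p(x)-\Omega_x$.

\begin{definition} The \textbf{hull} $\Lambda(M)$ of an integral lattice $M$ is the submodule of $W$ generated by $M$ and the coefficients of the cubic map $\theta:M\to W$.\end{definition}

The hull does not depend on $p$, and its formation commutes with passage to a place.

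\begin{proposition}\label{prop:generate} Let $\OO$ be a place, with residue field $k$. Let $J$ be a cubic norm structure over $\OO$ whose pairing is nondegenerate over $\Fb$ and whose norm has no linear factor over $k$. If $M\subseteq W_J$ is a direct summand of corank $2$, then $\Lambda(M)=W_J$.\end{proposition}
\begin{proof} Consider pairs $([\lambda],U)$, with $\lambda$ a nonzero linear form on $W_J\otimes k$ and $U$ a subspace of codimension $2$, such that $\lambda$ and $\lambda\circ\theta$ vanish on $U$. They form a projective variety $Z$. By Nakayama's lemma it suffices to show that $Z$ is empty.

If $g$ is one of the maps in Lemma \ref{lem:isom}, then $\theta(gx)-g\theta(x)$ is an integral multiple of $gx$. So the reductions of these maps act on $Z$. Suppose that $Z$ has a point. By the spanning statement in subsection \ref{subsec:Freud}, it has one with $\lambda(1,0,0,0)\neq0$. Taking a limit under the $\delta_t$, we get a point with $\lambda(a,b,c,d)=a$. Then $U$ is a hyperplane in $\{a=0\}$, and $\lambda\theta(0,b,c,d)=-n(b)$ vanishes on $U$. So $n$ vanishes on a hyperplane of $J\otimes k$, contrary to the hypothesis.\end{proof}

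\begin{proof}[Proof of Theorem \ref{invThm}] By (\ref{eq:Omega}), $\Omega_v$ preserves $W_J$, so $M$ is an $S$-module. By Proposition \ref{prop:field}, an isomorphism $\MM(v)\to\MM(v')$ extends uniquely to an isometry $g$ of $W_J\otimes F$ with $gv=v'$. At each height one prime $\pp$, it carries the hull of $M_\pp$ to that of $M'_\pp$. Both hulls are $W_J\otimes R_\pp$, by Proposition \ref{prop:generate}. Intersecting over $\pp$ gives $gW_J=W_J$.\end{proof}

\subsection{The hull of a balanced lattice} This subsection proves the following.

\begin{proposition}\label{prop:main} Let $(S,M,h,N)$ be balanced of rank $m\in\{15,27\}$. Then $\Lambda=\Lambda(M)$ is a Freudenthal lattice in $E\oplus V$, and $\Lambda\cap V=M$.\end{proposition}

The $E$-component of $\theta(x)$ is $N(x)$, so $\Lambda$ projects onto $\cc\subseteq E$. By (\ref{eq:pair}) we have $\pr{M,\Lambda}\subseteq R$. Hence $Q=\Lambda/M$ embeds in $\cc\oplus M^\vee/M$. By (B3), $Q$ is locally generated by $4$ elements.

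It suffices to work at a place $\OO\neq\Fb$, with maximal ideal $\mx$ and residue field $k$. For the rest of this subsection we extend scalars to $\OO$ without changing notation. Write $M_k=M\otimes k$, a space of dimension $2m$. By (B3), $\pr{\,,\,}$ has rank at least $2m-2$ on $M_k$. Therefore
\begin{equation}\label{eq:isotropic}\text{every totally isotropic subspace of $M_k$ has codimension at least }m-1\geq14.\end{equation}
Since $k$ is infinite, the values of a polynomial map on $M$ span the same module as its coefficients. Since $q|_V\neq0$ and $\mx$ is infinite, every class in $M_k$ has a representative with $q(x)\neq0$.

A nonzero linear map $\lambda:Q\to k$ gives a nonzero cubic form $f_\lambda=\lambda\circ\theta$ on $M_k$. Let $K_\lambda$ be the subspace of those $y\in M_k$ for which the quadratic form $\partial_yf_\lambda$ is zero.

\begin{lemma}\label{lem:many} The codimension of $K_\lambda$ is at least $8$.\end{lemma}
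\begin{proof} Choose $x\in M$ with $f_\lambda(x)\neq0$ and $q(x)\neq0$. Consider the linear map
\[M\to\OO^2\oplus Q,\qquad y\mapsto\big(\pr{y,x},\pr{y,\theta(x)},\Omega_xy\big).\]
It factors through a map $M\to\OO^6$. So its kernel contains a direct summand $M'$ of corank at most $6$. For $y,z\in M'$, Lemma \ref{lem:ids}(2) gives
\[\flat(x,\Omega_xy,z)-\flat(x,y,\Omega_xz)+\pr{y,z}x^\flat=0.\]
Substitute $x^\flat=2\theta(x)+p(x)x$ and its polarization
\[\flat(x,y,z)=2\theta(x,y,z)+p(y,z)x+p(x,z)y+p(x,y)z.\]
Each $u\in\{y,z,\Omega_xy,\Omega_xz\}$ lies in $M$ and is orthogonal to $x$, so $p(x,u)\in2\OO$. The remaining terms that involve $p$ are multiples of $x$. Modulo $2$, their total coefficient is
\[\pr{\Omega_xy,z}+\pr{y,\Omega_xz}+p(x)\pr{y,z}=2p(x)\pr{y,z}.\]
So all these terms together lie in $2M$, and
\[\theta(x,\Omega_xy,z)-\theta(x,y,\Omega_xz)+\pr{y,z}\theta(x)\in M.\]
Apply $\lambda$. If $y$ and $z$ reduce into $K_\lambda$, the first two terms vanish, and so $\pr{y,z}\in\mx$. Thus $K_\lambda\cap M'_k$ is totally isotropic. Now use (\ref{eq:isotropic}).\end{proof}

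\begin{lemma}\label{lem:stable} For $x\in M$ one has $\Omega_x\Lambda\subseteq\Lambda$.\end{lemma}
\begin{proof} Let $x,y\in M$. In terms of $\theta$ and $\Omega$, Lemma \ref{lem:ids}(1) says that $\Omega_yy=3\theta(y)+2p(y)y$ and
\[\Omega_x\theta(y)=\Omega_y\Omega_xy-p(y)\Omega_xy-p(x)\theta(y)-\tfrac12\big(p(x)p(y)+\pr{y,\Omega_xy}\big)y.\]
Differentiating (\ref{eq:pair}) and using (\ref{eq:Omega}), we find
\[\pr{y,\Omega_xy}=p(x)p(y)+2B(x,y)B(y,x)-\partial_y^2r(x).\]
The second derivative is divisible by $2$. Hence
\begin{equation}\label{eq:comm}\Omega_x\theta(y)\equiv\Omega_y\big(\partial_y\theta(x)\big)\pmod\Lambda.\end{equation}

Suppose that the finitely generated module $\Lambda'=\Lambda+\sum_{x\in M}\Omega_x\Lambda$ is larger than $\Lambda$. Choose a nonzero linear map $\psi:\Lambda'/\Lambda\to k$. As $\Omega_xM\subseteq\Lambda$, the rule $x\mapsto\psi\circ\Omega_x$ is a nonzero quadratic map $M_k\to\Hom(Q,k)$. Write it as $\sum_{i=1}^j\epsilon_i(x)\lambda_i$, where the quadratic forms $\epsilon_i$ are linearly independent and so are the $\lambda_i$. Then $1\le j\le4$. Applying $\psi$ to (\ref{eq:comm}) gives
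\begin{equation}\label{eq:key}\sum_i\epsilon_i(x)f_{\lambda_i}(y)=\sum_i\epsilon_i(y)\,\partial_yf_{\lambda_i}(x)\qquad(x,y\in M_k).\end{equation}

Let $U$ be the span of the $\epsilon_i$. Choose its basis so that $\epsilon_2,\dots,\epsilon_j$ vanish at some point where $\epsilon_1$ does not. The set
\[Y=\{y\in M_k:\epsilon_1(y)\neq0,\ \epsilon_2(y)=\dots=\epsilon_j(y)=0\}\]
is then nonempty, so it has codimension at most $3$. By (\ref{eq:key}), $\partial_yf_{\lambda_1}\in U$ for all $y\in Y$, hence for all $y$ in the linear span of $Y$. It follows that $K_{\lambda_1}$ has codimension at most $3+\dim U\le7$. This contradicts Lemma \ref{lem:many}.\end{proof}

The equality of norms in (B3) enters in the next step.

\begin{lemma}\label{lem:unimod} The form $\pr{\,,\,}$ is unimodular on $\Lambda$, and $\Lambda\cap V=M$. In particular, $Q\simeq\cc$ is free of rank $2$.\end{lemma}
\begin{proof} The elements $\Omega_xy$ with $x,y\in M$ generate $Q$, since otherwise $K_\lambda=M_k$ for some $\lambda\neq0$. For $u\in\Lambda$, Lemma \ref{lem:stable} gives $\pr{\Omega_xy,u}=\pr{y,(p(x)-\Omega_x)u}\in\OO$. So $\pr{\Lambda,\Lambda}\subseteq\OO$.

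Let $M_1=\Lambda\cap V$. The lattices $\Lambda$ and $\cc\oplus M_1$ have the same top exterior power. The Pfaffian ideal of $M$ is $\dd$, and that of $\cc$ is $D^{-1}[S:\cc]=\dd^{-1}$. So the Pfaffian ideal of $\Lambda$ is $[M_1:M]^{-1}$. It is integral, so $M_1=M$ and $\Lambda$ is unimodular.\end{proof}

\begin{lemma}\label{lem:spread} The polynomial maps $q(x)$ and $P(x)=\frac12x\wedge x^\flat$ on $\Lambda$ have coefficients in $\OO$ and $\bigwedge^2\Lambda$, respectively.\end{lemma}
\begin{proof} Their restrictions to $M$ have this property, since $P(x)=x\wedge\theta(x)$ there. We move $M$ by similitudes to fill a formal neighbourhood of a point of $\Lambda$.

The spaces $K_\lambda$ have codimension at least $8$ and are now indexed by a projective line. So some $y_0\in M$ reduces into none of them. Then the $\Omega_xy_0$ with $x\in M$ generate $Q$. Choose $x_1,x_2\in M$ with $q(x_i)\neq0$ such that $\Omega_{x_1}y_0$ and $\Omega_{x_2}y_0$ form a basis of $Q$. Form $g_{x_i}(t)$ as in Lemma \ref{lem:ids}(3), using $p(x_i)$ and $r(x_i)$. By Lemmas \ref{lem:stable} and \ref{lem:unimod}, it is a power series whose coefficients preserve $\Lambda$. Hence
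\[\Gamma(t_1,t_2,y)=g_{x_1}(t_1)\,g_{x_2}(t_2)\,(y_0+y)\qquad(y\in M)\]
is a power series with coefficients in $\Lambda$ and constant term $y_0$. Its linear term $t_1\Omega_{x_1}y_0+t_2\Omega_{x_2}y_0+y$ is an isomorphism $\OO^2\oplus M\to\Lambda$. So $\Gamma-y_0$ has a compositional inverse over $\OO$.

A similitude $g$ with multiplier $\nu$ satisfies $q(gx)=\nu^2q(x)$ and $P(gx)=\nu\,(\wedge^2g)P(x)$. Thus $q\circ\Gamma$ and $P\circ\Gamma$ have integral coefficients. Composing with the inverse, we see that $q(y_0+u)$ and $P(y_0+u)$ have integral coefficients as polynomials in $u\in\Lambda$.\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}] It remains to identify $\Lambda$ with $W_J$ for a Freudenthal algebra $J$ over $\OO$. Let $J_0$ be the Freudenthal algebra of rank $m$ over $\Fb$.

We first find $x\in\Lambda$ and $p,r\in\OO$ such that $q(x)=p^2-4r$ is a unit, $\theta=\frac12(x^\flat-px)$ lies in $\Lambda$, and $\Omega=\frac12(\Phi_x+p)$ preserves $\Lambda$. If $k$ has characteristic $2$, the quadratic form $p$ is nonzero on $M_k$, because its polarization is $\pr{\,,\,}$. Any $x\in M$ with $p(x)$ a unit will then do. If $2$ is a unit, then $\flat$ and $\Phi$ are integral on $\Lambda$, by Lemma \ref{lem:spread} and unimodularity. We take $p=0$ and any $x\in\Lambda$ with $q(x)$ a unit. Such an $x$ exists, since otherwise $\flat$ would take values in $\mx\Lambda$, and we would have $Q=\mx Q$.

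By Lemma \ref{lem:normal}, we may identify $\Lambda\otimes\Fb$ with $W_{J_0}$ so that $x=(1,0,0,d)$, with $d$ a unit. The roots $\rho,\rho'=\frac12(p\pm d)$ of $T^2-pT+r$ lie in $\OO$, and
\[\theta+\rho x=(0,0,0,d^2),\qquad\theta+\rho'x=(-d,0,0,0).\]
These vectors span a unimodular plane in $\Lambda$, which splits off. On the two middle summands $\Omega$ acts by $\rho'$ and $\rho$, whose difference is a unit. Therefore
\[\Lambda=\OO\oplus J^+\oplus J^-\oplus\OO\]
for mutually dual lattices $J^\pm\subseteq J_0$. For $u=(0,b,0,0)$ we have $P(u)=-n(b)\,u\wedge(1,0,0,0)$. So Lemma \ref{lem:spread} shows that $n$ is integral on $J^+$, and likewise on $J^-$. By duality, $(J^\pm)^\#\subseteq J^\mp$.

Choose $b\in J^+$ such that $\gamma=n(b)$ generates the ideal of coefficients of $n$ on $J^+$. Then $\gamma^{-1}b^\#\in J^-$, and its norm is $\gamma^{-1}$. So $\gamma$ is a unit, and after scaling $b$ we have $n(b)=1$. Take $u\in\Fb[b]$ with $u^2=b^{-1}$. The Jordan operator $U_u$ preserves $n$ and takes $b$ to $1$, and $\diag(1,U_u,U_u^{-1},1)$ is an isometry of $W_{J_0}$. So we may assume $1\in J^+$. Then $1=1^\#\in J^-$, and the identity $y=\tr(y)-1\times y$ gives $J^+=J^-$. Call this lattice $J$. It is a cubic norm structure over $\OO$ with unimodular pairing, and $\Lambda=W_J$.

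By Racine's classification (\cite[Theorem 1]{racine}; see also \cite[\S39]{gprBook}), a cubic norm structure of dimension greater than $1$ with nondegenerate pairing over an algebraically closed field is either $H_3(C)$, for a composition algebra $C$, or the product of the field with the Jordan algebra of a quadratic form. If $J\otimes k$ were such a product, it would have a nontrivial idempotent with zero Peirce $\frac12$-space. This idempotent lifts to $J$, since $\OO$ is henselian. The Peirce spaces of the lift are direct summands, so its $\frac12$-space is also zero. This contradicts the simplicity of $J_0$. Hence $J$ is a Freudenthal algebra.\end{proof}

\subsection{Integral orbits}

\begin{proof}[Proof of Theorem \ref{mainThm}] Let $\Lambda$ be a Freudenthal lattice. We first check that it is integral. The cubic map $\flat$ lies in the submodule of $\Sym^3(\Lambda^*)\otimes\Lambda$ that consists of the maps $p(x)x+2\theta(x)$, with $p$ and $\theta$ defined over $R$. Indeed, this holds at every place, and it descends by faithful flatness. Such a $p$ is unique modulo $2$, so at each place it is congruent to the standard one. Hence $\Lambda$ is integral and is its own hull.

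Now let $v\in\Lambda$ with $q(v)=D\neq0$, and let $\tau=\frac12(p(v)+\omega)$. The operator $\Omega_v$ preserves $\Lambda$ by (\ref{eq:Omega}), and it acts on $V$ as $\tau$. So $M=\Lambda\cap V$ is an $S$-module. For $s\in S$ and $x,y\in M$ we have $\pi(sh(x,y))=\pr{y,sx}\in R$. Since $S$ is self-dual for the form $\pi(ss')$, this gives $h(M,M)\subseteq S$. It also shows that $M^\vee$ is the dual of $M$ for $\pr{\,,\,}$. Condition (B2) holds because $\Lambda$ is integral.

By Proposition \ref{prop:generate} and Remark \ref{rmk:H3}, $\Lambda(M)=\Lambda$. So $\cc=\varphi(\Lambda)$. This lies in $S$, because $\varphi(w)=\pr{w,\theta(v)}+\bar\tau\pr{w,v}$. This proves (B1).

Identify $\Lambda\otimes F$ with $E\oplus V$. Since $\Lambda$ is unimodular, its projections to $E$ and $V$ are the duals of $\Lambda\cap E$ and $M$. Hence $M^\vee/M\simeq\cc/(\Lambda\cap E)$. The rank two lattice $\cc$ has Pfaffian ideal $\dd^{-1}$, where $\dd=D[S:\cc]^{-1}$. So its dual $\Lambda\cap E$ is $\dd\cc$. Thus $\dd$ is integral and $M^\vee/M\simeq(R/\dd)^2$, which is (B3). We have shown that $\MM(v)$ is balanced.

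The functor $\MM$ is fully faithful, by Proposition \ref{prop:field} and the equality $\Lambda=\Lambda(M)$.

Finally, let $(S,M,h,N)$ be any balanced data. By Proposition \ref{prop:main}, $\Lambda=\Lambda(M)$ is a Freudenthal lattice with $\Lambda\cap V=M$. Let $v=(D,0)$. If $(s,x)\in\Lambda$, then $s\in\cc\subseteq S$, so $\pr{(s,x),v}=\pi(\bar s)\in R$. As $\Lambda$ is unimodular, $v\in\Lambda$. If $S=R[\tau]$, then $(\tau+\bar\tau)^2\equiv D\equiv p(v)^2\pmod4$. So $\tau+\bar\tau\equiv p(v)\pmod2$, and the ring attached to $v$ is $S$. By Proposition \ref{prop:field}, $\MM(v)=(S,M,h,N)$.\end{proof}

\end{document}
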